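\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Meek's conjecture for MAGs}

\newcommand{\an}{\mathrm{an}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\g}{\,\vert\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bX}{\bm{X}}
\newcommand{\dn}{{\downarrow}}

\title{Bayesian graphical modeling with hidden confounders:\\
the failure of Meek's conjecture and of local search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian estimates of causal effects from observational data are averages over graphs, usually computed by a sampler that changes one edge at a time. For Directed Acyclic Graphs (DAGs) this practice is supported by Meek's conjecture, proved by Chickering, which rules out spurious local optima in large samples. When hidden confounders are allowed, DAGs give way to Maximal Ancestral Graphs (MAGs), and the consistency of existing search methods rests on an analogous conjecture. We disprove it with an example on eight variables, which also refutes the conjectured consistency of the greedy sparsest poset algorithm. We then show that larger local moves do not help. There are MAGs of bounded degree on $q$ variables with a trap that no improving search can leave, even if it may change $\kappa q$ edges per step and move freely within Markov equivalence classes; here $\kappa>0$ is an absolute constant. As the sample size $n$ grows, every posterior sampler built from such moves has mixing time of order at least $n^{\kappa q/2}$, and while trapped it sets to zero a linear number of nonzero causal effects. Finally, we prove that the conjecture holds when ancestral relations are nested, and that a different objective, defined on partial orders, has no traps.
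\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The effect of an intervention can be computed from observational data once the causal graph is given. In most applications the graph is unknown, and a Bayesian analysis averages over it. \citet{CC} follow this route to estimate patient-specific effects in a leukemia protein network. Their model is a Dirichlet process mixture of Gaussian DAG models, and their sampler updates the graph of each cluster by inserting, deleting or reversing an edge. In their closing discussion they point out that unmeasured variables are typical of such data, and suggest including them in the model. This raises a question that already arises for a single cluster: can causal graphs still be learned by local moves when hidden confounders are allowed?

For DAGs the answer is reassuring. \citet{Meek} conjectured, and \citet{Chickering} proved, that if one DAG model contains another, then the smaller graph can be turned into the larger one by edge additions and by reversals that preserve Markov equivalence. Read backwards, this says that a graph which fits the truth with too many edges can always be simplified by one edge, after a move within its equivalence class. The result underlies the consistency of greedy equivalence search \citep{Chickering} and of greedy search over permutations \citep{Solus}, as well as the rapid mixing theorem of \citet{ZC}.

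With hidden confounders, the conditional independencies and ancestral relations among the observed variables are represented by a MAG \citep{RS}. \citet{ZS} identified the moves that preserve equivalence of MAGs and raised the problem of extending Meek's conjecture to them. To our knowledge it has remained open.

\subsection{Overview of our results}

We show that local search behaves differently on MAGs and on DAGs. Specifically:
i) Meek's conjecture is false for MAGs, even when the true graph is a DAG whose skeleton is a tree on eight vertices (Theorem~\ref{thm:small});
ii) there are bounded-degree examples in which every route to the truth passes through a graph that either does not fit or has a linear number of extra edges, even if a step may change a linear number of edges (Theorem~\ref{thm:barrier});
iii) consequently, no sampler with such steps has a mixing time bound of the form $C(q)\,n^{o(q)}$, whatever the function $C$ (Theorem~\ref{thm:mcmc});
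iv) the conjecture is true if the larger graph keeps all true ancestral relations (Theorem~\ref{thm:nested}), and counting dependent pairs over partial orders gives a consistent local search from every starting point (Theorem~\ref{thm:orders}).

\subsection{Related work}

Greedy searches over MAGs or their equivalence classes were proposed by \citet{TT}, \citet{CB} and \citet{HE}. The last paper assumes Meek's conjecture for MAGs in order to obtain consistency. \citet{BSSU} attach a MAG to each partial order and minimize its number of edges. They observe that changing one relation of the order at a time can fail, and conjecture that their Greedy Sparsest Poset algorithm (GSPo), which uses the moves of \citep{ZS}, succeeds from every starting point. Graphs with latent variables also arise from mixtures of DAGs when the cluster label is unobserved \citep{SPU}.

Earlier negative results concern other settings. A search over DAGs can have spurious optima when the truth is not a DAG model \citep{CM}, and greedy equivalence search can be inconsistent with interventional data \citep{WSYU}. In our examples the data are observational, and are faithful to a graph in the search space. Nor is the learning problem itself intractable, since MAGs of bounded degree can be recovered up to equivalence with polynomially many independence tests \citep{CMH}.

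The use of an expander to turn local constraints into a bottleneck is borrowed from the analysis of Glauber dynamics for the Ising model; see \citet{LP} for bottleneck arguments. The objective in Theorem~\ref{thm:orders} is the first stage of the construction in \citep{BSSU}.

\subsection{Structure of the paper}

Section~\ref{sec:background} recalls the facts about ancestral graphs that we use. Section~\ref{sec:optima} presents the two constructions, and Section~\ref{sec:posterior} gives their consequences for posterior inference. Section~\ref{sec:positive} contains the positive results, and Section~\ref{sec:discussion} discusses scope and open questions. All proofs are in the Supplementary material that follows.

\section{Background}
\label{sec:background}

\subsection{Ancestral graphs and causal relations}

Our graphs have $q$ vertices, and each pair of vertices carries at most one edge, directed ($\to$) or bidirected ($\bi$). If $s\bi t$, we call $s$ a \emph{spouse} of $t$. The number of edges of $M$ is $|M|$. We write $s\prec_M t$ if there is a nontrivial directed path from $s$ to $t$, and $\an_M(S)$ for the set $S$ together with its ancestors. A set $S$ is \emph{$M$-ancestral} if $\an_M(S)=S$. Put
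\[
C_M(s,t)=\an_M(\{s,t\})\setminus\{s,t\}.
\]
The graph is \emph{ancestral} if it has no directed cycle and no vertex is an ancestor of one of its spouses. An edge between $s$ and $t$ then has an arrowhead at $s$ exactly when $s\not\prec_M t$.

An interior vertex of a path is a \emph{collider} if both its edges on the path have an arrowhead at it. A \emph{collider path} is a path, possibly a single edge, whose interior vertices are all colliders. It is \emph{inducing} if they all lie in $C_M(s,t)$, where $s,t$ are the endpoints. A path is \emph{open} given $C$ if its colliders lie in $\an_M(C)$ and its other interior vertices lie outside $C$. If no path between $s$ and $t$ is open given $C$, then $C$ \emph{separates} them, written $s\perp_M t\g C$. A MAG is an ancestral graph that is \emph{maximal}, meaning that every non-adjacent pair is separated by some set.

A MAG $M$ is an \emph{I-map} of a MAG $G$ if every separation in $M$ holds in $G$. Pairs adjacent in $G$ are then adjacent in $M$. Two MAGs with the same separations are \emph{Markov equivalent}, and $[M]$ denotes the equivalence class of $M$. A \emph{mark change} replaces $s\to t$ by $s\bi t$, or conversely. We rely on the following known results.

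\begin{itemize}
\item[(F1)] An ancestral graph is maximal if and only if no inducing path joins a non-adjacent pair. In that case $C_M(s,t)$ separates every non-adjacent pair $s,t$ \citep{RS}.
\item[(F2)] On the set $\an_M(C\cup\{s,t\})$, join two vertices by an undirected edge if a collider path inside that set connects them. Then $s\perp_M t\g C$ if and only if every path from $s$ to $t$ in this undirected graph meets $C$ \citep{RS}.
\item[(F3)] A MAG $M$ is an I-map of $G$ if and only if $s\perp_G t\g C_M(s,t)$ for all $s,t$ non-adjacent in $M$. This is the equivalence of the pairwise and global Markov properties \citep{SL}, applied to the separations of $G$.
\item[(F4)] Equivalent MAGs have the same adjacencies, and the same colliders on paths $s,k,t$ with $s,t$ non-adjacent. They are joined by a sequence of mark changes that stays within their class \citep{ZS,Tian}.
\item[(F5)] Let $c\to w$ be the only directed path from $c$ to $w$ in a MAG. Suppose that $w$ is adjacent to every $d\ne w$ that is joined to $c$ by a collider path with an arrowhead at $c$ and with all interior vertices parents of $w$. Then replacing $c\to w$ by $c\bi w$ gives an equivalent MAG \citep[Lemma~1]{ZS}.
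\end{itemize}

A \emph{Meek sequence} is a sequence of MAGs in which each step adds one edge or makes a mark change that preserves equivalence. Every term is an I-map of the earlier ones. The conjecture asserts the converse.

\begin{conjecture}
If $H$ is an I-map of $G$, there is a Meek sequence from $G$ to $H$.
\end{conjecture}

\subsection{Gaussian ancestral graph models}

The Gaussian model of a MAG $M$ consists of the distributions generated by
\begin{equation}
\label{eq:sem}
X_t=\eta_t+\sum_{s:\,s\to t}\beta_{st}X_s+\varepsilon_t ,
\end{equation}
where $\varepsilon$ is a centered nondegenerate Gaussian vector whose distinct coordinates $\varepsilon_s,\varepsilon_t$ are uncorrelated unless $s\bi t$. The parameter space is an open subset of $\mathbb R^{2q+|M|}$, and the parameters are recovered by regressing each variable on its parents. The total causal effect of $X_s$ on $X_t$ in \eqref{eq:sem} is the sum, over directed paths from $s$ to $t$, of the products of their coefficients.

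\begin{itemize}
\item[(F6)] The model \eqref{eq:sem} is exactly the set of nondegenerate Gaussian distributions in which every separation of $M$ is a conditional independence. It contains \emph{faithful} distributions, which have no other conditional independencies \citep{RS}.
\end{itemize}

Thus, if the truth is Gaussian and faithful to $G$, the graphs that fit it are the I-maps of $G$.

\section{Local optima in the space of ancestral graphs}
\label{sec:optima}

\subsection{A counterexample to Meek's conjecture}

Let $G_8$ be the DAG with the seven edges
\[
1\to2\to3\to4,\qquad 5\to1,\quad 6\to1,\quad 7\to1,\qquad 8\to2 .
\]
Writing $st$ for the pair $\{s,t\}$, define $H_8$ as follows.
\begin{center}
\begin{tabular}{ll}
\hline
non-adjacent pairs & $37,\ 45,\ 46,\ 48,\ 56,\ 58,\ 68$\\
directed edges & $1\to4,\ \ 1\to8,\ \ 2\to7,\ \ 3\to8$\\
bidirected edges & the remaining $17$ pairs\\
\hline
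\end{tabular}
\end{center}

\begin{theorem}[Failure of the conjecture]
\label{thm:small}
The graph $H_8$ is a MAG and an I-map of $G_8$. No MAG obtained by deleting one or more edges from a member of $[H_8]$ is an I-map of $G_8$. Hence there is no Meek sequence from $G_8$ to $H_8$.
\end{theorem}

The class $[H_8]$ is misleading in causal terms. All its members assert that $2$ causes $7$ and that $3$ causes $8$, and all of them deny each link of the chain $1\to2\to3\to4$.

The example also refutes the conjecture of \citet{BSSU}. GSPo makes a mark change that preserves equivalence, takes the resulting ancestral order, and rebuilds a graph by joining the pairs that are dependent given their ancestors and then closing inducing paths. The proof of Theorem~\ref{thm:small} shows that this returns each member of $[H_8]$ unchanged. Started from the ancestral order of $H_8$, the algorithm therefore never leaves $[H_8]$, whatever its search depth.

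\subsection{A barrier of linear height}

One may hope to repair a single counterexample by adding moves. Call $M'$ a \emph{$k$-neighbor} of $M$ if some member of $[M]$ and some member of $[M']$ differ on at most $k$ pairs of vertices. This allows arbitrary insertions, deletions and reorientations of $k$ edges, with free movement within classes before and after.

\begin{theorem}[Barrier]
\label{thm:barrier}
There are absolute constants $\kappa>0$, $\Delta$ and $q_0$ with the following property. For every $q\ge q_0$ there are MAGs $G$ and $H$ on $q$ vertices, with degrees at most $\Delta$ and a common topological order, and a set $\T\ni H$ of I-maps of $G$, such that:
\begin{itemize}
\item[(a)] if $M'\notin\T$ is a $\kappa q$-neighbor of some $M\in\T$, then either $M'$ is not an I-map of $G$, or $|M'|\ge|H|+\kappa q$;
\item[(b)] there is a set $F$ of at least $\kappa q$ directed edges, present in every I-map of $G$ with $|G|$ edges, such that each $M\in\T$ has $s\not\prec_M t$ for more than two thirds of the edges $s\to t$ in $F$.
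\end{itemize}
Each edge of $F$ is the only directed path between its endpoints in $G$.
\end{theorem}

We now describe the graphs. For $N=6\cdot2^j$, let $\Gamma$ be a cubic bipartite graph on $N$ nodes whose second largest adjacency eigenvalue is at most $2\sqrt2$; such graphs exist by \citet{MSS}. We call its nodes \emph{units} and write $u\sim v$ for neighbors. Since $3-2\sqrt2>1/6$, the number of edges leaving a set $S$ of units satisfies
\begin{equation}
\label{eq:expansion}
e(S,S^c)\ \ge\ \frac{|S|\,(N-|S|)}{6N}.
\end{equation}

Fix $m=4000$. Each unit $u$ carries three vertices $g_u,c_u,y_u$, three blocks $A_u,B_u,D_u$ of $m$ vertices each, and two blocks $W_u,Z_u$ of $m^2$ vertices each. Vertices in the blocks $A,D,W,Z$ are \emph{terminal}, and the others are \emph{inner}. An edge drawn to a block stands for an edge to each of its members. The graph $G$ has the following edges.
\begin{center}
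\begin{tabular}{ll}
\hline
for each $u$ & $g_u\to c_u\to D_u$,\quad $B_u\to A_u$,\\
& $g_u\bi y_u$,\quad $g_u\bi A_u$,\quad $g_u\bi Z_u$,\quad $y_u\bi D_u$,\quad $y_u\bi W_u$,\\
& $B_u\bi c_u$,\quad $B_u\bi W_u$,\quad $b\bi b'$ for distinct $b,b'\in B_u$\\
\hline
for each ordered pair $u\sim v$ & $B_v\to D_u$,\quad $y_u\to A_v$,\quad $g_u\bi B_v$\\
\hline
\end{tabular}
\end{center}
In addition, two terminal vertices are joined by a bidirected edge whenever their units are at distance at most $3$ in $\Gamma$, except for the pairs in
\begin{equation}
\label{eq:exempt}
Z_u\times A_u,\qquad W_u\times D_u,\qquad A_v\times D_u\quad(u\sim v).
\end{equation}

To obtain $H$, first reorient three families of edges of $G$ as
\[
c_u\to B_u,\qquad c_u\bi D_u,\qquad B_u\bi A_u .
\]
Then add, for all $u$, all $v\sim u$ and all $u'$ at distance $0$ or $2$ from $u$, the edges
\[
g_u\to B_u,\quad c_v\to D_u,\quad g_v\to D_u,\quad c_u\bi A_u,\quad g_v\bi A_u,\quad g_{u'}\bi D_u .
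\]
At most $(1+3+3+1+3+7)m$ edges are added per unit, so
\begin{equation}
\label{eq:excess}
|H|\le|G|+18mN .
\end{equation}

The set $F$ consists of the edges $c_u\to D_u$, all of which are misoriented in $H$. The construction ensures that correcting them in one unit forces their correction in the neighboring units, unless of order $m^2$ edges are added. By \eqref{eq:expansion}, a graph that is halfway corrected must pay this price a linear number of times.

\section{Posterior inference: structural learning and causal effects}
\label{sec:posterior}

Fix $q\ge q_0$ and take $G,H,\T,F$ from Theorem~\ref{thm:barrier}. Let $\bX$ consist of $n$ independent draws from a Gaussian distribution faithful to $G$. Give each MAG a positive prior probability, and its parameters a proper prior with a positive continuous density. The priors do not depend on $n$.

A \emph{local sampler} is a Markov chain whose state contains a MAG, which has an invariant distribution with graph marginal $p(M\g\bX)$, and in which each graph is a $\kappa q$-neighbor of the preceding one. The state may also contain parameters or auxiliary variables. The chain may use the data in any way and need not be reversible.

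\begin{theorem}[Slow mixing]
\label{thm:mcmc}
As $n\to\infty$, the posterior probability that the graph contains $F$ tends to one in probability, and $p(\T\g\bX)$ tends to zero. There are statistics $R_n=O_P(n^{-\kappa q/2})$ such that every local sampler, started from its invariant distribution conditioned on $M=H$, satisfies
\[
\Pr\big\{M^{(t)}\in\T\text{ for all }t\le T\g\bX\big\}\ \ge\ 1-TR_n\qquad(T\ge1).
\]
In particular, with probability tending to one, its mixing time to total variation distance $1/4$ is at least $1/(2R_n)$.
\end{theorem}

By faithfulness, the causal effect along each edge of $F$ is nonzero. A run of $o(n^{\kappa q/2})$ iterations from $H$ will nevertheless, with probability tending to one, set more than two thirds of these effects to zero at every iteration. The bound grows with the sample size.

The same proof shows that a greedy search over $\kappa q$-neighbors that never lowers the posterior probability remains in $\T$ with probability tending to one. Both conclusions persist if the topological order shared by $G$ and $H$ is known and imposed on all graphs. In a mixture model, they apply to the updates of the graph of one cluster given the true allocation.

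\section{Search without traps}
\label{sec:positive}

Both traps deny ancestral relations that hold in the true graph. The next result shows that this is unavoidable.

\begin{theorem}[Nested ancestral relations]
\label{thm:nested}
Let $H$ be an I-map of $G$ such that $s\prec_G t$ implies $s\prec_H t$. Then there is a Meek sequence from $G$ to $H$.
\end{theorem}

In particular, every MAG has a Meek sequence to a complete DAG. Reversing it shows that our traps can be reached from the saturated model by moves within classes and by deletions, each of which improves the score in large samples.

The proof of Theorem~\ref{thm:barrier} depends on maximality, which can force an edge between two vertices that are conditionally independent given their ancestors. All traps disappear if only dependent pairs are counted. For a strict partial order $\prec$, put $\dn v=\{s:s\preceq v\}$ and $C_\prec(s,t)=(\dn s\cup\dn t)\setminus\{s,t\}$, and define
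\[
E(\prec)=\big\{\{s,t\}:\ C_\prec(s,t)\text{ does not separate $s$ and $t$ in }G\big\}.
\]
Under faithfulness, this set is determined by $\binom q2$ conditional independence tests. It always contains the adjacent pairs of $G$, and by (F1) it contains no others when $\prec$ is $\prec_G$.

\begin{theorem}[Monotone paths of orders]
\label{thm:orders}
For every MAG $G$, any partial order can be turned into $\prec_G$ by at most $2q(q-1)$ steps, each adding or removing a single relation, so that all intermediate relations are partial orders and no step adds a pair to $E(\prec)$.
\end{theorem}

Consider a search that minimizes $|E(\prec)|$ by such steps and explores ties exhaustively. From any starting point it ends with the adjacencies of $G$ and a separating set for each non-adjacent pair. The orientation rules of \citet{Zhang} then return $[G]$. For fixed $q$, the procedure is therefore consistent under faithfulness whenever the tests are. No Gaussian assumption is needed.

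\section{Discussion}
\label{sec:discussion}

The guarantee that supports local exploration of DAGs does not extend to MAGs. A sampler for the MAG posterior that avoids the bound of Theorem~\ref{thm:mcmc} must sometimes change more than $\kappa q$ edges at once, even up to Markov equivalence. Orders produced by the search in Section~\ref{sec:positive} are one possible source of such proposals.

Our results have limits. Theorem~\ref{thm:mcmc} concerns a worst-case starting point and large $n$ with $q$ fixed, and it does not say how often traps are met in practice. The constants in Theorem~\ref{thm:barrier} are far from practical values. Theorem~\ref{thm:orders} provides a short path but does not bound the time needed to find it. We have not analyzed tempering schemes, or mixture samplers in which allocations and graphs move together. It also remains open whether Gaussian models on non-maximal graphs, or on DAGs with explicit latent vertices, have comparable barriers.

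\bigskip
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}
Sections S1--S3 prove Theorems~\ref{thm:small}--\ref{thm:mcmc}, and Section S4 proves Theorems~\ref{thm:nested} and~\ref{thm:orders}.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{The eight-vertex example}

We begin with two facts used in both constructions.

\begin{lemma}
\label{lem:inducing}
Let $s,v_1,\dots,v_k,t$, with $k\ge1$, be an inducing path in an ancestral graph. Then $v_1$ is an ancestor of $t$ but not of $s$, $v_k$ is an ancestor of $s$ but not of $t$, neither endpoint is an ancestor of the other, and all edges of the path are bidirected.
\end{lemma}

\begin{proof}
The first edge has an arrowhead at $v_1$, so $v_1$ is not an ancestor of $s$ and must be one of $t$. The claim on $v_k$ is symmetric. If $s$ were an ancestor of $t$, then $v_k$ would be one too. This also excludes $s\to v_1$, and the same argument applies at the other end. The remaining edges join two colliders.
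\end{proof}

\begin{lemma}
\label{lem:rules}
Let $M$ be an I-map of $G$, and let $s,k,t$ be a path in $G$ with $s,t$ non-adjacent in $M$. If $k$ is not a collider on this path, then $k\in C_M(s,t)$. If it is a collider, then $C_M(s,t)$ contains neither $k$ nor any of its descendants in $G$.
\end{lemma}

\begin{proof}
By (F3) the path is not open given $C_M(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\emph{Step 1: $H_8$ is an I-map.} It has no directed path of length two, so it is ancestral. Each non-adjacent pair other than $48$ contains one of $3,5,6$, which have no proper ancestor. The only proper ancestor of $4$ is also an ancestor of $8$. By Lemma~\ref{lem:inducing} and (F1), $H_8$ is a MAG. The separations required by (F3) are, for $i\in\{5,6\}$,
\[
5\perp6,\qquad i\perp4\g\{1\},\qquad i\perp8\g\{1,3\},\qquad 3\perp7\g\{2\},\qquad 4\perp8\g\{1,3\}.
\]
In each case the unique path in $G_8$ is blocked.

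\emph{Step 2: the equivalence class.} Let $M\in[H_8]$. By (F4), the colliders between the non-adjacent pairs $56$, $45$, $58$ and $37$ show, in turn, that in $M$:
\begin{itemize}
\item none of $1,2,3,7$ is an ancestor of $5$ or $6$;
\item none of $2,3,7$ is an ancestor of $4$;
\item neither $2$ nor $7$ is an ancestor of $8$;
\item none of $1,4,5,6,8$ is an ancestor of $3$ or $7$.
\end{itemize}
The middle vertices of $(5,1,4)$, $(5,1,8)$ and $(5,3,8)$ are non-colliders, so $1\to4$, $1\to8$ and $3\to8$ in $M$. As $2\not\prec_M8$, we get $2\not\prec_M3$, and the non-collider in $(3,2,7)$ gives $2\to7$. It follows that none of $2,3,7$ is an ancestor of $1$, and none of $1,4,5,6,8$ is an ancestor of $2$. These facts determine all marks but three. Namely, $M$ equals $H_8$ except that it may have some of $5\to1$, $6\to1$, $3\to2$ in place of the corresponding bidirected edges.

\emph{Step 3: no edge can be deleted.} Let the MAG $M'$ be a subgraph of $M$ and an I-map of $G_8$. It contains the seven adjacencies of $G_8$.

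Each of the eight pairs $13,14,25,26,27,35,36,38$ is joined in $G_8$ by a directed path with no interior vertex in $C_M(s,t)$, hence none in $C_{M'}(s,t)$. By (F3) these pairs are adjacent in $M'$. In particular $M'$ contains $1\to4$, $2\to7$ and $3\to8$.

Next, Lemma~\ref{lem:rules} forces the pairs $57$ and $67$, since their collider $1$ has the descendant $2$ in $G_8$, and $2\prec_{M'}7$. It also forces $18$, whose collider $2$ has the descendant $3$, with $3\prec_{M'}8$.

If $M$ has $3\bi2$, then $3\notin C_{M'}(2,4)$, and Lemma~\ref{lem:rules} forces the pair $24$. If $M$ has $3\to2$, that pair is forced by the inducing path $2\bi1\bi3\bi4$. Finally, $47$ and $78$ are forced by the inducing paths $7\bi1\bi2\bi4$ and $7\bi1\bi2\bi8$. All $21$ edges are present, so $M'=M$.

A Meek sequence from $G_8$ to $H_8$ would have a last edge addition. That step would go from an I-map of $G_8$ to a member of $[H_8]$, contrary to Step 3.
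\end{proof}

\section{The barrier}

Here $G$ and $H$ are the graphs constructed after Theorem~\ref{thm:barrier}. Terminal vertices have no children in either graph, and the vertices $g,y,W,Z$ have no parents. The proper ancestors of the other vertices are as follows, with $v$ ranging over the neighbors of $u$.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $c_u$ & $B_u$ & $A_u$ & $D_u$\\
\hline
in $G$ & $g_u$ & none & $B_u,\ y_v$ & $g_u,\ c_u,\ B_v$\\
in $H$ & $g_u$ & $g_u,\ c_u$ & $y_v$ & $g_v,\ c_v,\ B_v$\\
\hline
\end{tabular}
\end{center}
Since $\Gamma$ is bipartite, no vertex is a spouse of one of its ancestors, so both graphs are ancestral. A common topological order lists all $g$ and $y$, then all $c$, then all $B$, and then the terminal vertices.

\begin{lemma}
\label{lem:mag}
Both $G$ and $H$ are MAGs.
\end{lemma}

\begin{proof}
Suppose that an inducing path joins a non-adjacent pair $s,t$. By Lemma~\ref{lem:inducing} it is bidirected and its interior vertices are inner. Also, each endpoint has a spouse on the path that is a proper ancestor of the other endpoint. Color $g_u$ and $y_u$ by the side of $\Gamma$ containing $u$, and color $B_u$ by the opposite side. In both graphs, bidirected edges between colored vertices preserve color.

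In $G$ the endpoints must be of type $c$, $A$ or $D$. The inner spouses of $c_u$, $A_u$ and $D_u$ are $B_u$, $g_u$ and $y_u$, respectively. If $s\in D_u$, then $t\in A_v$ with $v\sim u$. But $g_v$ is not an ancestor of $s$, so this case is impossible. The only case left is $s=c_u$, $t\in A_u$, up to symmetry. The interior of the path then contains no vertex of type $c$ and runs from $B_u$ to $g_u$. These have different colors, a contradiction.

In $H$ a vertex of type $c$ has no inner spouse, so it is not on the path. If $s\in B_u$, the interior starts at a vertex with the color of $B_u$ and ends at $g_u$, which is again impossible. So both endpoints are of type $A$ or $D$. The interior contains an edge between an ancestor of $s$ and an ancestor of $t$, so the units of $s$ and $t$ are at distance at most $3$. By \eqref{eq:exempt} we may take $s\in A_v$ and $t\in D_u$ with $u\sim v$. The interior has at least two vertices, one of which is $y_{u'}$ for some $u'\sim v$. The only inner spouse of $y_{u'}$ is $g_{u'}$. It is not an ancestor of $s$, nor of $t$ because $u'$ and $u$ are on the same side. This is a contradiction.
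\end{proof}

\begin{lemma}
\label{lem:imap}
The MAG $H$ is an I-map of $G$.
\end{lemma}

\begin{proof}
Take a centered Gaussian distribution faithful to $G$, with errors $\varepsilon$ as in \eqref{eq:sem}. Let $r_s$ be the residual of $X_s$ after regression on its parents in $H$. By (F6) it suffices to show that $r_s$ and $r_t$ are uncorrelated for distinct $s,t$ that are not spouses in $H$. Every proper ancestor in $H$ is a parent, so this holds if $s\to t$. We may therefore assume that $s,t$ are non-adjacent in $H$.

Each $r_s$ is a linear combination of the errors indexed by a set $\sigma(s)$, where
\begin{gather*}
\sigma(b)=\{b,c_u\}\quad(b\in B_u),\qquad \sigma(a)=\{a\}\cup B_u\quad(a\in A_u),\\
\sigma(d)=\{d,c_u,g_u\}\cup\bigcup_{v\sim u}\big(B_v\cup\{c_v\}\big)\quad(d\in D_u),
\end{gather*}
and $\sigma(s)=\{s\}$ for the other vertices. Indeed, the variables indexed by the $H$-parents of $s$ span the same space as their errors. The variable $X_s$ is a combination of these errors and those in $\sigma(s)$. The parents outside $\sigma(s)$, which are of type $g$ or $y$, have no $G$-spouse in $\sigma(s)$, so their errors drop out of the residual.

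Let $\bar\sigma(t)$ consist of $\sigma(t)$ and the $G$-spouses of its members. The residuals are uncorrelated unless $\sigma(s)$ meets $\bar\sigma(t)$. For inner $t$ the possibilities are as follows, with $v\sim u$ and $u'$ at distance $0$ or $2$ from $u$.
\begin{center}
\begin{tabular}{lll}
\hline
$t$ & $\bar\sigma(t)$ & $s\ne t$ with $\sigma(s)\cap\bar\sigma(t)\ne\emptyset$\\
\hline
$g_u$ & $g_u,y_u,A_u,Z_u,B_v$ & $y_u,A_u,Z_u,B_v,A_v,D_{u'}$\\
$y_u$ & $y_u,g_u,D_u,W_u$ & $g_u,D_u,W_u$\\
$c_u$ & $c_u,B_u$ & $B_u,A_u,D_u,D_v$\\
$b\in B_u$ & $B_u,c_u,W_u,g_v$ & $B_u,c_u,W_u,g_v,A_u,D_u,D_v$\\
\hline
\end{tabular}
\end{center}
All these pairs are adjacent in $H$, except $b\in B_u$ with $d\in D_u$. There $\sigma(d)\cap\bar\sigma(b)=\{c_u\}$, and $r_b$ is uncorrelated with $\varepsilon_{c_u}$ by its definition. Thus $r_b$ and $r_d$ are uncorrelated.

Now let $s,t$ both be terminal. If their units are at distance more than $3$, or if the pair lies in $Z_u\times A_u$ or $W_u\times D_u$, then $\sigma(s)\cap\bar\sigma(t)=\emptyset$. The remaining case is $a\in A_v$ and $d\in D_u$ with $u\sim v$. Here $r_d$ is uncorrelated with $\varepsilon_b=X_b$ for $b\in B_v$, since these are parents of $d$. It is also uncorrelated with $\varepsilon_a$, since $a$ has no $G$-spouse in $\sigma(d)$. Hence it is uncorrelated with $r_a$.
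\end{proof}

The next lemma describes how a correct orientation spreads from one unit to another.

\begin{lemma}[Propagation]
\label{lem:propagation}
Let $M$ be an I-map of $G$ and let $u\sim v$. Take
\[
d\in D_u,\ \ w\in W_u,\ \ z\in Z_u,\qquad a\in A_v,\ \ b\in B_v,\ \ d'\in D_v,\ \ w'\in W_v,\ \ z'\in Z_v .
\]
Suppose that the following eight pairs, which are non-adjacent in $G$, are non-adjacent in $M$:
\begin{equation}
\label{eq:guards}
\{z,y_u\},\ \{z,c_u\},\ \{z,b\},\ \{w,d\},\ \{w',g_u\},\ \{a,d\},\ \{z',a\},\ \{b,d'\}.
\end{equation}
If $c_u\prec_M d$, then $c_v\prec_M d'$.
\end{lemma}

\begin{proof}
Write $\prec$ for $\prec_M$. We apply Lemma~\ref{lem:rules} to six paths of $G$ in turn.
\begin{center}
\begin{tabular}{ll}
\hline
path in $G$ & conclusion in $M$\\
\hline
$z\bi g_u\bi y_u$ & $g_u\not\prec z$ and $g_u\not\prec y_u$\\
$z\bi g_u\to c_u$ & $g_u\prec c_u$, hence $g_u\prec d$\\
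$z\bi g_u\bi b$ & $g_u\not\prec b$\\
$w\bi y_u\bi d$ & $y_u\not\prec d$, hence $y_u\not\prec g_u$\\
$w'\bi b\bi g_u$ & $b\not\prec g_u$\\
$a\leftarrow y_u\bi d$ & $y_u\in C_M(a,d)$\\
\hline
\end{tabular}
\end{center}
Consider now the path $a\leftarrow b\bi g_u\bi y_u\bi d$ in $G$. Both its colliders lie in $C_M(a,d)$. By (F3) the path is blocked by this set, so $b\in C_M(a,d)$.

The same vertices form a path in $M$. By the table, $g_u$ and $y_u$ are colliders on it, and the edge between $b$ and $g_u$ has an arrowhead at $b$. If $b\not\prec a$, this path would be inducing, contrary to (F1). Thus $b\prec a$.

Since $c_v$ is a child of $g_v$ in $G$, Lemma~\ref{lem:rules} applied to $z'\bi g_v\bi a$ gives $c_v\not\prec a$. Therefore $c_v\not\prec b$. Applied to $b\bi c_v\to d'$, it then gives $c_v\prec d'$.
\end{proof}

For an I-map $M$ of $G$, let $\tau_u$ be the fraction of $d\in D_u$ with $c_u\to d$ in $M$. As $c_u$ and $d$ are adjacent, this is also the fraction with $c_u\prec_M d$. Put $\Phi(M)=\sum_u\tau_u$, so that $\Phi(H)=0$ and $\Phi(G)=N$.

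\begin{lemma}
\label{lem:middle}
If $M$ is an I-map of $G$ with $N/3\le\Phi(M)\le2N/3$, then $|M|\ge|G|+36mN$.
\end{lemma}

\begin{proof}
For an ordered pair $u\sim v$, choose the eight vertices of Lemma~\ref{lem:propagation} independently and uniformly. With probability $\tau_u(1-\tau_v)$ we have $c_u\prec_M d$ and $c_v\not\prec_M d'$. On this event one of the pairs \eqref{eq:guards} is adjacent in $M$ but not in $G$. There are $|M|-|G|$ such adjacencies. Each can occur in \eqref{eq:guards} for at most three ordered pairs $(u,v)$, each time with probability at most $m^{-2}$. Hence
\[
\sum_{(u,v):\,u\sim v}\tau_u(1-\tau_v)\ \le\ \frac{3(|M|-|G|)}{m^2}.
\]
The left side equals $\mathbb E\,e(S,S^c)$, where $S$ contains each unit $u$ independently with probability $\tau_u$. Since $|S|$ has mean $\Phi=\Phi(M)$ and variance at most $N/4$, inequality \eqref{eq:expansion} and $N\ge6$ give
\[
\mathbb E\,e(S,S^c)\ \ge\ \frac{\Phi(N-\Phi)-N/4}{6N}\ \ge\ \frac{2N^2/9-N/4}{6N}\ \ge\ \frac N{36}.
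\]
Therefore $|M|-|G|\ge m^2N/108\ge36mN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
A unit has $\ell=2m^2+3m+3$ vertices. Set $q_0=6\ell$ and $\kappa=m/(6\ell)$. Given $q\ge q_0$, take the largest $N=6\cdot2^j$ with $N\ell\le q$, and add $q-N\ell$ isolated vertices to $G$ and $H$. This does not affect the preceding lemmas, and $\kappa q<mN/3$. Edges only join units at distance at most $3$, so we can take $\Delta=22\ell$. Define
\[
\mathcal L=\{M\text{ an I-map of }G:\ |M|<|G|+36mN\},\qquad
\T=\{M\in\mathcal L:\ \Phi(M)<N/3\}.
\]
Lemma~\ref{lem:imap} and \eqref{eq:excess} give $H\in\T$.

By Lemma~\ref{lem:middle}, $\Phi>2N/3$ on $\mathcal L\setminus\T$. Changing $k$ pairs changes $\Phi$ by at most $k/m$. So a graph in $\T$ and one in $\mathcal L\setminus\T$ differ on more than $mN/3$ pairs. The set $\mathcal L$ is a union of equivalence classes, each connected by single mark changes according to (F4). Hence $\T$ is a union of classes too, and a $\kappa q$-neighbor of one of its members lies in $\T$ or outside $\mathcal L$. An I-map outside $\mathcal L$ has at least $|H|+18mN$ edges by \eqref{eq:excess}. This proves (a).

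For (b), note that $|F|=mN$. If an I-map $M$ has $|G|$ edges, it has the adjacencies of $G$. The first two rows of the table in Lemma~\ref{lem:propagation} give $g_u\prec_M c_u$. Lemma~\ref{lem:rules} applied to $g_u\to c_u\to d$ then gives $c_u\to d$ in $M$ for all $d\in D_u$. The claim about $M\in\T$ restates $\Phi(M)<N/3$. The last assertion holds because the children of $c_u$ in $G$ are terminal.
\end{proof}

\section{Slow mixing}

We use a standard order estimate for marginal likelihoods, and include its proof. Let $\Lambda_n(M)$ be the marginal likelihood of $M$ divided by the likelihood of the true distribution.

\begin{lemma}
\label{lem:laplace}
If $M$ is an I-map of $G$, then $\log\Lambda_n(M)=-\tfrac12(2q+|M|)\log n+O_P(1)$. Otherwise there is $\delta>0$ such that $\Lambda_n(M)\le e^{-\delta n}$ with probability tending to one.
\end{lemma}

\begin{proof}
Let $\xi$ be the natural parameter of the full Gaussian family, with true value $\xi_0$. The log-likelihood ratio is $\sqrt n\,U_n^\top(\xi-\xi_0)-nK(\xi)$, where $U_n=O_P(1)$ and $K$ is the Kullback--Leibler divergence from the truth. The function $K$ is convex, with a nondegenerate minimum at $\xi_0$. Writing $\rho=\|\xi-\xi_0\|$, we thus have $K\ge2\delta_0\min(\rho^2,\rho)$ for some $\delta_0>0$. With probability tending to one, the log-likelihood ratio is therefore at most $O_P(1)-\delta_0n\min(\rho^2,1)$, uniformly in $\xi$. It is at least $-O_P(1)$ uniformly on $\rho\le n^{-1/2}$.

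By (F6) the model of $M$ is closed in the natural parameter space, and contains $\xi_0$ exactly when $M$ is an I-map. This gives the second claim. For an I-map, $\xi$ is a smooth function of the parameters in \eqref{eq:sem}, and these are recovered from $\xi$ by a smooth map. Near the truth, $\rho$ is thus comparable to the Euclidean distance between parameters. Integrating the two bounds against the prior gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcmc}]
There are finitely many MAGs on $q$ vertices. By Lemma~\ref{lem:laplace} the posterior concentrates on the I-maps with $|G|$ edges. By Theorem~\ref{thm:barrier}(b), these contain $F$ and lie outside $\T$.

Let $\mathcal B$ consist of the MAGs that are not I-maps or have at least $|H|+\kappa q$ edges. Put $R_n=p(\mathcal B\g\bX)/p(H\g\bX)$. Lemma~\ref{lem:laplace} gives $R_n=O_P(n^{-\kappa q/2})$.

The initial law of the chain is bounded above by the invariant law divided by $p(H\g\bX)$. By invariance the same bound holds at every time, so $\Pr(M^{(t)}\in\mathcal B\g\bX)\le R_n$. By Theorem~\ref{thm:barrier}(a), the first graph visited outside $\T$ belongs to $\mathcal B$. A union bound gives the stated inequality. The total variation distance from the invariant law at time $T$ is then at least $1-TR_n-p(\T\g\bX)$, which gives the last claim.
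\end{proof}

\section{The positive results}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
The hypothesis says that $H$ contains all directed edges of $G$. Suppose $H\ne G$. We find an I-map with the same property that is obtained from $H$ by deleting one edge, or by making one directed edge bidirected while preserving equivalence. Repeating this must end at $G$, and the reversed sequence is a Meek sequence.

Every $H$-ancestral set is $G$-ancestral. Call $s,t$ \emph{linked} if a collider path of $G$ joins them inside $\an_H(\{s,t\})$. By (F2) and (F3), linked pairs are adjacent in $H$. If $s\not\prec_H t$, every linking path has an arrowhead at $s$. Otherwise it would begin with $s\to e$, and $s\prec_H e\in\an_H(\{s,t\})$ is impossible.

It follows that a collider path of $H$ whose edges join linked pairs can be expanded, edge by edge, into a walk in $G$ with only colliders in its interior. Removing loops gives a collider path. Thus:
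\begin{quote}
$(*)$ If $s,t$ are joined in $H$ by an inducing path whose edges all join linked pairs, then $s,t$ are linked.
\end{quote}

Let $H^-$ be the subgraph of $H$ formed by the linked pairs. It is maximal by $(*)$, and it contains the directed edges of $G$. For a non-adjacent pair $s,t$, the set $\an_{H^-}(\{s,t\})$ is therefore $G$-ancestral, and it contains no collider path of $G$ between $s$ and $t$. By (F2) and (F3), $H^-$ is an I-map of $G$. So is every MAG containing it.

\emph{Case 1: $H^-\ne H$.} It suffices to delete an edge outside $H^-$ while keeping maximality. Only the endpoints of the deleted edge can violate (F1). If some directed edge lies outside $H^-$, it can be deleted, by Lemma~\ref{lem:inducing} applied to $H$. Otherwise choose $s\bi t$ outside $H^-$ with $\an_H(\{s,t\})$ minimal under inclusion. Any other pair inside this set has a strictly smaller ancestral set, because $s$ and $t$ have no proper descendants in it. So every edge of any other inducing path between $s$ and $t$ would join a linked pair, contradicting $(*)$. The edge can be deleted.

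\emph{Case 2: $H^-=H$.} If $\prec_H$ equaled $\prec_G$, every linked pair would be adjacent in $G$ by maximality, giving $H=G$. Hence there is a covering relation $c\prec_H w$ with $c\not\prec_G w$. The edge $c\to w$ is the only directed path from $c$ to $w$ in $H$. A path linking $c$ and $w$ has an arrowhead at $c$, since an initial edge $c\to e$ would force $e=w$.

Let $d$ be as in (F5). Expand its collider path to $c$ as above, and append the path linking $c$ to $w$. The resulting walk in $G$ lies in $\an_H(\{d,w\})$ and has only colliders in its interior. So $d$ and $w$ are linked, hence adjacent in $H$. By (F5), replacing $c\to w$ by $c\bi w$ preserves equivalence, and it removes no directed edge of $G$.
\end{proof}

The last proof uses two familiar properties of separating sets.

\begin{lemma}
\label{lem:monotone}
Suppose $s\perp_G t\g C$ and $x\notin\{s,t\}$.
\begin{itemize}
\item[(i)] If $x\in\an_G(C\cup\{s,t\})$, then $s\perp_G t\g C\cup\{x\}$.
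\item[(ii)] If $x\notin\an_G((C\setminus\{x\})\cup\{s,t\})$, then $s\perp_G t\g C\setminus\{x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Use (F2). In (i) the undirected graph does not change. In (ii) it is replaced by a subgraph that does not contain $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Call a step \emph{safe} if it adds no pair to $E(\prec)$. Call a vertex $v$ \emph{clean} if $\dn v\subseteq\an_G(\{v\})$.

\emph{Adding relations.} Let $c$ be clean and $c\prec_G d$. We show how to \emph{attach} $c$ to $d$, that is, to obtain $c\prec d$ by safe steps. Put $U=\{y:d\preceq y\}$. This set is disjoint from $\dn c$, because $c$ is clean and $G$ is acyclic.

While some $(x,y)\in\dn c\times U$ has $x\not\prec y$, choose such a pair with $x$ minimal and then $y$ maximal, and add the relation $x\prec y$. The choice preserves transitivity, and the disjointness preserves antisymmetry. The sets $\dn c$ and $U$ do not change. Only $\dn y$ changes, and it gains a $G$-ancestor of its member $d$. The step is safe by Lemma~\ref{lem:monotone}(i), and clean vertices stay clean.

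\emph{Removing relations.} Let $w$ be a $\prec$-minimal vertex that is not clean. Choose $c\in\dn w\setminus\an_G(\{w\})$ maximal for $\prec_G$. Then $c$ is clean, and $\dn w$ contains no proper $G$-descendant of $c$. Attach $c$ to each of its proper $G$-descendants. The sets $U$ involved are disjoint from $\dn w$, so $\dn e$ is unchanged for every $e\preceq w$.

No $e$ satisfies $c\prec e\prec w$, for it would be clean and hence a $G$-descendant of $c$. So deleting the single relation $c\prec w$ leaves a partial order. This affects only the conditioning sets of pairs $\{w,t\}$ with $c\notin\dn t$. For such $t$, the attachments ensure that $\dn t$ contains no $G$-descendant of $c$. Nor does $\dn w\setminus\{c\}$. The step is safe by Lemma~\ref{lem:monotone}(ii).

Repeat until $w$ is clean, and then pass to another vertex, until all vertices are clean. Finally, attach $c$ to $d$ whenever $c\prec_G d$. The resulting order is $\prec_G$.

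Relations $x\prec w$ are removed only while $w$ is being cleaned, and only if $x\not\prec_G w$. Such a relation is never added again. Each ordered pair is therefore added at most once and removed at most once, which gives the bound $2q(q-1)$.
\end{proof}

\end{document}
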